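# Monotone Interpretations Are Complete for Universal Computability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Universal computability is the open-world counterpart of termination for higher-order rewriting. We prove that it coincides with the existence of an interpretation by monotone functionals. A left-linear constrained program over strictly positive data types, of any type order, is universally computable if and only if it has an inductive cost–size model whose costs are countable ordinals. If such a program is finite and has no extra variables, it also has a model with natural-number costs. The method is modular without loss of power: one model of a library suffices to verify every universally computable client program. We also show that universal computability is $\Pi^1_2$-complete, so it cannot be reduced effectively to termination.

## 1 Introduction

Logically constrained simply-typed term rewriting systems (LCSTRSs) [12] model higher-order programs that compute with built-in data such as integers. Guo, Hagens, Kop and Vale [11] observed that termination is too weak a property for a library, because the code that will call the library is unknown. They introduced *universal computability*: every library term must be computable, in the sense of Tait and Girard, in every extension of the library. They proved that this follows from the absence of infinite chains of static dependency pairs.

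Their criterion is only sufficient. It already fails on the rule $\mathsf{copy}\,(\mathsf{node}\;l)\to\mathsf{node}\,(\mathsf{map}\;\mathsf{copy}\;l)$. Moreover, reduction pairs had to be left out of their open-world framework, since these would have to orient the unknown rules. Fuhs, Guo and Kop [5] later recovered reduction pairs for innermost rewriting. We seek a proof method for full rewriting that never inspects the client and succeeds on every universally computable library.

A natural candidate is the other classical approach to higher-order termination, which interprets terms as monotone functionals [8, 21, 18, 6, 15]. In first-order rewriting, monotone algebras are complete, because the terms themselves form one [22]. This argument breaks down at higher types, where rules must decrease for *all* monotone functions, definable or not. The method is in fact incomplete for termination [18], and Hamana [13] obtains completeness results by turning to algebras of syntax with binders. Van de Pol [19] related computability proofs and functional interpretations for specific calculi. To our knowledge, no general equivalence between the two has been published.

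We prove such an equivalence. For ordinary functional programs, nondeterministic and constrained ones included, the systems that have a suitable functional interpretation are exactly the universally computable ones.

Several ingredients come from earlier work. Pairing a number with a functional at every type is due to de Vrijer [21], and the separation of cost and size follows Kop and Vale [15, 16]. Danner, Licata and Ramyaa [3] interpret pattern matching as a join over all constructor applications below the argument, as we do. Replacing a foreign term by a choice between its reducts goes back to Gramlich [10] and Ohlebusch [17]. Our soundness proof is a higher-order, semantic form of that idea, in the spirit of Howard's majorizability [14]. Berger [1] and Coquand and Spiwack [2] derive termination from totality in domains of partial continuous functionals. Our models have no undefined element and assume no continuity.

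**Contributions.** After recalling LCSTRSs and computability in Section 2 and defining programs and their models in Section 3, we prove the following.

- A program is universally computable if and only if it has an inductive model with countable costs (Theorems 11 and 12). For finite programs without extra variables, universal computability also yields a model with natural-number costs. Interpretations therefore strictly subsume the open-world dependency pair method on programs.
- A universally computable library has a single model against which all client programs can be verified, soundly and completely, without revisiting the library's rules (Theorem 14).
- Neither of our two restrictions on left-hand sides can be dropped (Proposition 15), and universal computability is $\Pi^1_2$-complete (Theorem 16).

## 2 Preliminaries

### 2.1 Logically Constrained STRSs

**Terms.** Types are built from *sorts* by $\to$. Every type has the form $A_1\to\cdots\to A_n\to B$, where the sort $B$ is its *output sort*. Terms are built from typed variables and symbols of a signature $\mathcal F$ by well-typed application. We write $s\rhd t$ if $t$ is a proper subterm of $s$, counting both sides of an application. The relation ${\to}\cup{\rhd}$ is well-founded on terminating terms.

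**Rules.** An LCSTRS has first-order *theory symbols* with a fixed meaning. The constants among them are *values*. A rule $f\;\ell_1\cdots\ell_k\to r\ [\varphi]$ may have any type, and no variable is applied in its left-hand side. Its *logical variables* are those that occur in the constraint $\varphi$, or in $r$ but not on the left.

A *plain rule* is either an instance of a rule in which the logical variables are replaced by values satisfying $\varphi$, or a calculation $f\;v_1\cdots v_n\to v$ of the theory. The rewrite relation $\to$ is the closure of the plain rules under substitutions and contexts [12, 11].

An *extension* of a system $\mathcal R$ adds sorts, symbols and rules, but no rule headed by a symbol of $\mathcal R$. The theory sorts of $\mathcal R$ keep their values, and its theory symbols keep their meaning. Extensions may have any cardinality and need not terminate.

### 2.2 Accessibility and Computability

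**Accessibility.** Fix a quasi-ordering $\succsim$ on sorts whose strict part $\succ$ is well-founded. For a sort $B$ and a type $A=A_1\to\cdots\to A_n\to C$ with output sort $C$, define:

- $B\succsim_+A$ if $B\succsim C$ and $B\succ_-A_j$ for all $j$;
- $B\succ_-A$ if $B\succ C$ and $B\succsim_+A_j$ for all $j$.

Position $i$ of a symbol $f$ with output sort $B$ is *accessible*, written $i\in\mathrm{Acc}(f)$, if its type $A_i$ satisfies $B\succsim_+A_i$. The *height* of a sort is its rank under $\succ$. The height of a type is the largest height of a sort in it.

**Computability.** A term $s$ of arrow type is *computable* if $s\;t$ is computable for every computable $t$. For terms of base type, write $f\;\vec t\Rrightarrow t_i\;\vec u$ if $i\in\mathrm{Acc}(f)$ and the $\vec u$ are computable. By [7] (see also [11, Section 2.2]), computability at base types can be defined so that the following holds: $t$ is computable if and only if it terminates under ${\to}\cup{\Rrightarrow}$ and, whenever $t\to^*f\;\vec t$, the accessible $t_i$ are computable. We use only these consequences.

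**Lemma 1.**

- **(C1)** A term of base type is computable if and only if its one-step reducts are computable and, if it has the form $f\;\vec t$, so are its accessible arguments.
- **(C2)** The relation ${\to}\cup{\Rrightarrow}$ is well-founded on computable terms of base type.
- **(C3)** Computable terms terminate, and their reducts are computable. Variables are computable.
- **(C4)** Let every plain rule for $g$ have exactly $k$ arguments, and let $t_1,\dots,t_k$ be computable. Suppose that $r$ is computable whenever $\vec t\to^*\vec t\,'$ and $g\;\vec t\,'\to r$ at the root. Then $g\;\vec t$ is computable. In particular, symbols without rules are computable.

Here (C1) and (C2) follow directly from the characterization, and (C3) follows from them by the usual induction on types. For (C4), apply $g\;\vec t$ to computable arguments to reach base type, and use (C1) with induction on the reductions of all arguments. Our proofs thus hold for any predicate satisfying (C1) and (C2).

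**Definition 2** ([11])**.** A system $\mathcal R$ with a sort ordering is *universally computable* if all its terms, or equivalently all its symbols, are computable in every extension. Here the extension may carry any sort ordering that agrees with the given one on the sorts of $\mathcal R$.

## 3 Cost–Size Models for LCSTRSs

We first fix the class of systems.

**Definition 3.** A *data pattern* is a variable, or a base-type term $c\;p_1\cdots p_n$ where all positions of $c$ are accessible and all $p_i$ are data patterns. An LCSTRS with a sort ordering and countably many sorts, symbols and rules is a *program* if:

- **(P1)** only logical variables are repeated in a left-hand side;
- **(P2)** all arguments of left-hand sides are data patterns;
- **(P3)** if $f$ has output sort $B$ and an accessible position of type $D_1\to\cdots\to D_m\to C$, with $C$ a sort, then $B\succ E$ for every sort $E$ occurring in some $D_j$.

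Condition (P3) is strict positivity. Programs are accessible function passing (AFP) in the sense of [11]. Their rules may overlap, have arrow type, match on defined symbols, and choose among infinitely many values.

**Example 4.** With all sorts equivalent, every countable left-linear first-order system is a program, and so are the usual definitions of $\mathsf{map}$ and $\mathsf{fold}$. Lists of integer functions are admitted with $\mathsf{funlist}\succ\mathsf{int}$. Brouwer ordinals, with $\mathsf{lim}:(\mathsf{nat}\to\mathsf{ord})\to\mathsf{ord}$, are admitted with $\mathsf{ord}\succ\mathsf{nat}$.

Let $\kappa$ be $\omega$ or $\omega_1$. A *cost* is an ordinal below $\kappa$, and a set is *small* if it has fewer than $\kappa$ elements. We write $\oplus$ and $\otimes$ for the natural sum and product of ordinals. The natural sum is associative, commutative and strictly monotone.

**Definition 5.** Choose for each sort $B$ a quasi-ordered set $S_B$ of *sizes* in which every small subset has a join. The *weights* of type $A$ form the set $W_A=\kappa\times S_A$, where $S_{A\to B}$ is the set of **all** monotone functions from $W_A$ to $W_B$, ordered pointwise.

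A weight $a$ has a cost $\|a\|$ and a size $\hat a$. We order weights componentwise by $\ge$, and put $a>b$ if $\|a\|>\|b\|$ and $\hat a\ge\hat b$. Further, define
$$\gamma\oplus a=(\gamma\oplus\|a\|,\hat a),\qquad a\langle b\rangle=\hat a(b),\qquad a\cdot b=(\|a\|\oplus\|b\|\oplus1)\oplus a\langle b\rangle .$$

We abbreviate $a\langle b_1\rangle\cdots\langle b_k\rangle$ to $a\langle\vec b\rangle$, and $a\cdot b_1\cdots b_k$ to $a\cdot\vec b$. Small joins exist at every type, including the empty join $\bot$. The following facts are immediate:

- $a\cdot b$ is monotone in both arguments, for $\ge$ as well as for $>$;
- $\|a\cdot b\|$ exceeds both $\|a\|$ and $\|b\|$;
- $a\cdot\vec b=\gamma\oplus a\langle\vec b\rangle$ for some cost $\gamma$.

**Definition 6.** An *interpretation* $J$ assigns a weight of the right type to each symbol. Given a valuation $\rho$ of the variables, $[t]_{J,\rho}$ is obtained by reading application as $\cdot$. We call $J$ a *$\kappa$-model* if $[\ell]_{J,\rho}>[r]_{J,\rho}$ for every plain rule $\ell\to r$ and every $\rho$.

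Monotonicity of application gives the usual conclusion.

**Lemma 7.** *In a model, $s\to t$ implies $[s]>[t]$. A system with a model therefore terminates. If $\kappa=\omega$, then $\|[s]\|$ bounds the length of every reduction from $s$.*

**Example 8.** Consider the following program on trees and forests, with all sorts equivalent:
$$\mathsf{map}\;F\;\mathsf{nil}\to\mathsf{nil},\qquad \mathsf{map}\;F\,(\mathsf{cons}\;x\;l)\to\mathsf{cons}\,(F\;x)\,(\mathsf{map}\;F\;l),$$
$$\mathsf{copy}\,(\mathsf{node}\;l)\to\mathsf{node}\,(\mathsf{map}\;\mathsf{copy}\;l).$$
The static dependency pair $\mathsf{copy}^\sharp(\mathsf{node}\;l)\Rightarrow\mathsf{copy}^\sharp\,y$ admits an infinite computable chain, so the criterion of [11] fails.

Take singleton sizes, so that base-type weights are just costs, and interpret the constructors by $\bot$. Put
$$J(\mathsf{map})=(0,F\mapsto(0,l\mapsto M(F,l))),\qquad M(F,l)=l\otimes(\|F\|\oplus F\langle l\rangle\oplus1).$$
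Put $J(\mathsf{copy})=(0,\psi)$, where $\psi(0)=0$, $\psi(l+1)=(l+1)\otimes(\psi(l)\oplus2)$, and $\psi$ takes suprema at limits. The first rule clearly decreases. The other two require
$$M(F,x\oplus l\oplus2)>\|F\|\oplus F\langle x\rangle\oplus1\oplus M(F,l),\qquad \psi(l+1)>1\oplus l\otimes(\psi(l)\oplus1),$$
and both inequalities hold. So $J$ is a model for either $\kappa$.

**Example 9.** For $F:\mathsf o\to\mathsf o$, consider
$$\mathsf{iter}\;F\;n\;x\to x\ \ [n\le0],\qquad \mathsf{iter}\;F\;n\;x\to F\,(\mathsf{iter}\;F\;m\;x)\ \ [n>0\wedge m=n-1].$$
Let $\kappa=\omega_1$ and $S_{\mathsf{int}}=\omega+1$, and take singleton sizes for the other sorts. Interpret an integer $n$ by $(0,\max(n,0))$, and let calculation symbols return the largest size. Put
$$h_0=0,\qquad h_{k+1}=F\cdot(\|F\|\oplus x\oplus3\oplus h_k),\qquad h_\omega=\sup_k h_k .$$
Then $J(\mathsf{iter})\langle F,n,x\rangle=h_{\hat n}$, with cost $0$ at the earlier arguments, is a model. The size $\omega$ accounts for a client term that can reduce to arbitrarily large integers.

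When data contain functions, computability demands more than termination. The system $\{\mathsf a\to\mathsf{lim}\;\mathsf h,\ \mathsf h\;n\to\mathsf a\}$ has the model $J(\mathsf a)=2$, $J(\mathsf{lim})=\bot$, $J(\mathsf h)=(0,n\mapsto2)$. Yet $\mathsf a$ denotes an ill-founded tree, and it is not computable if $\mathsf{ord}\succ\mathsf{nat}$. The next definition excludes this.

**Definition 10.** Let $\kappa=\omega_1$, and let $y=(y_A)_A$ contain one weight of each type. For $a$ of type $D_1\to\cdots\to D_m\to C$, with $C$ a sort, write $a\cdot y$ for $a\cdot y_{D_1}\cdots y_{D_m}$. For base-type weights, put $b\gg_y b'$ if either

- $b>b'$, or
- $b\ge J(f)\cdot\vec a$ and $b'=a_i\cdot y$ for some $f$, $\vec a$ and $i\in\mathrm{Acc}(f)$.

We call $J$ *inductive* if, for every $y$, the relation $\gg_y$ is well-founded and each $b$ has a countable rank $\delta_y(b)$.

The function $\delta_y$ is monotone, and $\delta_y(b)\ge\|b\|$. If all accessible positions have base type, then $\gg_y$ decreases costs and *every* interpretation is inductive. This is the case whenever all sorts are equivalent.

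## 4 Models and Universal Computability

### 4.1 Soundness

A model mentions only the library, yet it controls every client.

**Theorem 11.** *A program that has an inductive $\omega_1$-model is universally computable.*

A client may inspect the syntax of its arguments and need not have a model of its own. The proof (Appendix A.1) therefore interprets only countably many computable client terms. A client function receives a weight that bounds all its possible answers and also pays for examining its argument.

In particular, the programs of Examples 8 and 9 are universally computable.

### 4.2 Completeness

The converse is our main result.

**Theorem 12.** *Every universally computable program has an inductive $\omega_1$-model. If it has finitely many rules, and each variable of a right-hand side occurs in the corresponding left-hand side, then it also has an $\omega$-model.*

The proof (Appendix A.2) takes as sizes the sets of shapes to which a term may reduce. The rules then induce a monotone operator $\Phi$ on interpretations, and any fixed point of $\Phi$ is a model. The obstacle is that weights have no top element, so the Knaster–Tarski theorem does not apply. We turn every weight into a constant of a test client, and use universal computability to show that this client terminates. Induction on its reductions then gives a common bound for all $I$ with $I\le\Phi(I)$. Their join is the required fixed point.

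By [11, Section 5], an AFP system is universally computable if no extension admits an infinite computable chain of its static dependency pairs. This gives the following.

**Corollary 13.** *Every program that satisfies this chain criterion has an inductive $\omega_1$-model. Under the finiteness assumptions of Theorem 12, it has an $\omega$-model.*

The converse fails by Example 8.

### 4.3 Hierarchical Combinations

A client usually depends on properties of the library, for instance that filtering never lengthens a list. A model that ignores such a property may be useless for verifying the client. However, one model records everything that any client needs.

**Theorem 14.** *Let $\mathcal R_0$ be a universally computable program over $\mathcal F$. Let $\mathcal F_0\subseteq\mathcal F$ contain the theory symbols and the symbols in the rules of $\mathcal R_0$. There are sizes, depending only on $\mathcal F$ and the sort ordering, and an interpretation $J_0$ of $\mathcal F_0$ with the following property.*

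*Let $\mathcal R_1$ be any set of rules over $\mathcal F$ that defines no symbol of $\mathcal F_0$ and makes $\mathcal R_0\cup\mathcal R_1$ a program. Then $\mathcal R_0\cup\mathcal R_1$ is universally computable if and only if $J_0$ extends to an inductive interpretation of $\mathcal F$ under which the plain rules of $\mathcal R_1$ decrease.*

The signature $\mathcal F$ may contain infinitely many spare symbols of every type allowed by (P3). So $J_0$ can be fixed before any client is written. The proof is in Appendix A.3.

## 5 Limitations and Future Work

Theorem 12 needs both conditions on left-hand sides (see Appendix A.4).

**Proposition 15.** *There is a universally computable AFP system without any model that violates only (P1). There is another that violates only (P2).*

The separate cost at arrow types also matters. With a single sort, the program $\{\mathsf f\;x\to\mathsf k\,(\mathsf g\;x),\ \mathsf g\;x\;y\to\mathsf f\;x\}$ is universally computable, because the argument of $\mathsf k$ is inaccessible and is never applied. It loops after $\eta$-expansion. Hence no method that is sound for $\eta$-long terms, such as that of [18], can handle it.

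Theorem 12 asserts that a model exists and gives no algorithm for finding one. In fact, the open-world problem is strictly harder than the closed-world one (see Appendix A.5).

**Theorem 16.** *Over the theory of natural numbers with all primitive recursive operations, universal computability of finite programs is $\Pi^1_2$-complete. Hardness holds already for first-order programs with four rules.*

Termination over a computable theory is a $\Pi^1_1$ property. So no computable translation into such termination problems is both sound and complete for universal computability. The level $\Pi^1_2$ arises for the same reason as in Girard's theory of dilators [9]: a library must turn every well-founded input into a well-founded computation.

**Future Work.** The following questions are not settled here.

- *Non-strictly positive types.* We do not know whether (P3) can be dropped. Our construction of sizes depends on it.
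- *Public computability.* Hidden symbols [11] may diverge on some arguments, so a characterization would need partial interpretations.
- *Binders.* One expects an analogous theorem that relates van de Pol's extensional algebras to computability of $\eta$-long terms.
- *Automation.* Polynomial and tuple templates [6, 15] could be searched for with natural sum and product in place of ordinary arithmetic.

## A Proofs of the Results

### A.1 The Proof of Theorem 11

Fix a program over $\mathcal F$, an inductive $\omega_1$-model $J$, and an extension. Reduction and computability refer to the extension. A *library type* is a type built from the sorts of the program.

By closing off in $\omega$ steps, choose a countable set $X$ of terms with these properties:

- $X$ contains $\mathcal F$ and a variable of every library type.
- $X$ is closed under subterms and well-typed application.
- If a base-type $t\in X$ has an uncomputable one-step reduct, then it has one in $X$.
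- If $s\in X$ has arrow type and is uncomputable, then $s\;t$ is uncomputable for some computable $t\in X$.

For terms in $X$, both (C1) and computability at arrow types then need only be checked within $X$.

For a library type $A$, let $K_A$ be the set of computable terms of type $A$ in $X$. It is countable and non-empty. Let $K=\bigcup_AK_A$. For $s\in K$, let $h(s)$ be the rank of $s$ under reduction within $X$, a countable ordinal.

**Lemma 17.** *There are weights $m(s)$, for $s\in K$, such that the following hold with $y_A=\bigvee_{s\in K_A}m(s)$ and $\delta=\delta_y$.*

- **(M1)** *If $s,s'\in K$ and $s\to s'$, then $m(s)>m(s')$.*
- **(M2)** *If $s\in K_{A\to B}$, $t\in K_A$ and $b\in W_A$, then $m(s)\cdot b\ge m(s\;t)$ and $\|m(s)\cdot b\|>\delta(b\cdot y)$.*
- **(M3)** *If $c\;\vec t\in K$ has base type and $c\in\mathcal F$ has only accessible positions, then $m(c\;\vec t)\ge J(c)\cdot m(\vec t)$.*

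*Proof.* For $s\in K_{A\to B}$, put
$$m(s)=\Bigl(h(s),\ b\mapsto\delta(b\cdot y)\oplus\bigvee_{t\in K_A}m(s\;t)\Bigr).\tag{1}$$
The second component is monotone because $\delta$ is. For $t\in K$ of base type, let $m(t)$ be the join of the weights $1\oplus m(t')$ with $t\to t'\in X$. If $t=c\;\vec t$ is as in (M3), include $J(c)\cdot m(\vec t)$ in this join; the $t_i$ lie in $K$ by (C1). All these joins are countable.

We check that the recursion is well-founded. By (P3), the restriction of $\delta_y$ to a sort $E$ depends only on the $y_D$ with $D$ of smaller height than $E$. Suppose that $m$ and $y$ are defined at all types of height less than $\eta$.

First define $m$ on the sorts of height $\eta$ by recursion along ${\to}\cup{\Rrightarrow}$, using (C2). Let $t=c\;\vec t$, and let $t_i$ have type $D_1\to\cdots\to D_k\to C$. Unfolding (1) expresses $m(t_i)$ through data at the types $D_j$ and through the weights $m(t_i\;\vec u)$ with $\vec u$ in $K$. The former are available by (P3), and the latter because $t\Rrightarrow t_i\;\vec u$. Then define $m$ and $y$ at the other types of height $\eta$ by (1) and induction on types.

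Properties (M2) and (M3) hold by construction, as does (M1) at base types. At arrow types, (M1) follows by induction on types, since $h(s)>h(s')$ and $s\;t\to s'\;t$. ∎

A *tagged term* is a ground term built from $\mathcal F$ and new constants $\underline s$, for $s\in K$, called *leaves*. Its weight $[u]$ is computed from $J$ and $[\underline s]=m(s)$. Its erasure $|u|\in X$ is obtained by removing the underlining. A tagged term is *flat* if no leaf in it is applied to an argument.

**Lemma 18.** *If $u$ is flat and $|u|\to t'\in X$, then $t'=|u'|$ for some tagged $u'$ with $[u]>[u']$.*

*Proof.* If the step takes place inside a leaf, use (M1) and strict monotonicity. Otherwise the redex is the erasure of a subterm $f\;u_1\cdots u_j$ of $u$ with $f\in\mathcal F$. The extension has no new rule for $f$, so the step uses a plain rule $f\;\vec\ell\to r$ of the program, with some substitution $\sigma$.

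We claim that if $p$ is a linear data pattern and $v$ is flat with $|v|=p\sigma$, then there is a tagged substitution $\tau$ that erases to $\sigma$ on the variables of $p$ and satisfies $[v]\ge[p\tau]$. We use induction on $p$. For a variable this is trivial. Let $p=c\;\vec p$. If $v=c\;\vec v$, apply the induction hypothesis to the arguments. If $v$ is the leaf for $c\;\vec t$, then $[v]\ge[c\;\underline{t_1}\cdots\underline{t_n}]$ by (M3), and the previous case applies.

Plain rules are left-linear by (P1), so the substitutions obtained for the $\ell_i$ combine into one $\tau$. Then $[f\;\vec u]\ge[(f\;\vec\ell)\tau]>[r\tau]$. Replacing the redex by $r\tau$ gives $u'$. ∎

*Proof of Theorem 11.* We show that $|u|$ is computable for every tagged $u$ of base type, by induction on $\gamma=\delta([u])$. We will use the following consequence of the induction hypothesis:

> (†) If $v$ is tagged and $\delta([v]\cdot y)<\gamma$, then $|v|$ is computable.

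Indeed, for all $\vec d$ in $K$ that bring $v$ to base type, the tagged term $v\;\underline{d_1}\cdots\underline{d_k}$ has weight at most $[v]\cdot y$. So its erasure is computable, and this suffices by the choice of $X$.

Consider a subterm $v=\underline s\;v_1\cdots v_k$ of $u$. Its cost is at most $\|[u]\|\le\gamma$. Fix $i$ and arbitrary $t_1,\dots,t_{i-1}\in K$ of the appropriate types. The first part of (M2) gives
$$[\underline s\;v_1\cdots v_{i-1}]\ge m(s\;t_1\cdots t_{i-1}).$$
The second part then gives $\|[v]\|>\delta([v_i]\cdot y)$. By (†), each $|v_i|$ is computable. Hence $|v|\in K$, and $[v]\ge m(|v|)$ by (M2).

Replace every maximal such subterm $v$ by the leaf for $|v|$. This yields a flat term $u^\circ$ with the same erasure and with $[u^\circ]\le[u]$. If $u^\circ$ is a leaf, we are done. Otherwise $u^\circ=f\;\vec u$, and we check (C1).

- For $i\in\mathrm{Acc}(f)$ we have $[u^\circ]\gg_y[u_i]\cdot y$, so $|u_i|$ is computable by (†).
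- By Lemma 18, every one-step reduct in $X$ is the erasure of some $u'$ with $[u^\circ]>[u']$. It is computable by the induction hypothesis.

This completes the induction. In particular, $f\;\vec d$ is computable for all $f\in\mathcal F$ and all $\vec d$ in $K$ that bring $f$ to base type. So every $f\in\mathcal F$ is computable. ∎

### A.2 The Proof of Theorem 12

Let $\mathcal R$ be a universally computable program. Take $\kappa=\omega_1$, or take $\kappa=\omega$ under the additional assumptions of the theorem.

**Canonical sizes.** An *observation* of sort $B$ is a tuple $(f,(a_i)_{i\in\mathrm{Acc}(f)})$, where $f\in\mathcal F$ has output sort $B$ and $a_i$ is a weight of its $i$-th argument type. We write it as $(f,\vec a)$, ignoring inaccessible positions. Observations with the same symbol are compared componentwise. For sets of observations, $O\le O'$ means that every member of $O$ is below some member of $O'$.

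**Lemma 19.** *Sizes can be chosen so that the following hold.*

1. *$S_B$ consists of all sets of observations of sort $B$ that are below a small set of observations, ordered as above.*
2. *Every small or bounded family of weights of one type has a join. At an arrow type, a family is bounded if its costs are bounded and its sizes are pointwise bounded.*
3. *There is a well-founded relation "simpler than" on base-type sizes, and for each such size $O$ there is a small set $O^\sharp\ge O$, with this property. If $(f,\vec a)\in O\cup O^\sharp$ and $a_i\cdot\vec b$ has base type, then the size of $a_i\cdot\vec b$ is simpler than $O$.*

*Proof.* We treat all sorts of height $\eta$ together, assuming that sizes for lower sorts are defined. By (P3), a sort of height $\eta$ can occur in an accessible argument type of these sorts only as its output sort. Let $\theta$ be a regular uncountable cardinal greater than the cardinality of every $W_D$ with $D$ of height less than $\eta$.

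For $\xi<\theta$, define $S^\xi_B$ recursively. Put $T^\xi_B=\bigcup_{\zeta<\xi}S^\zeta_B$. An observation is *over $T^\xi$* if it is formed with $T^\xi_C$ in place of $S_C$, for the sorts $C$ of height $\eta$. Let $S^\xi_B$ consist of the sets of observations over $T^\xi$ that are below a small set of such observations. By induction, these sets increase with $\xi$ and their orders agree. Put $S_B=\bigcup_{\xi<\theta}S^\xi_B$.

An observation contains fewer than $\theta$ sizes of height $\eta$, namely the final results of its components. By regularity, every small set of observations is over some $T^\xi$.

Each $S^\xi_B$ is downward closed in $S_B$, by induction on $\xi$. Indeed, let $O\le O'\in S^\xi_B$. Each observation in $O$ is below one over $T^\xi$, so it is itself over $T^\xi$ by the induction hypothesis. Moreover, $O$ is below any small set that bounds $O'$. Hence $O\in S^\xi_B$.

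The same argument applies to any set of observations below a small set, which proves (1). For (2), take suprema of costs, unions of base-type sizes, and pointwise joins of functions. The unions are sizes by (1) and the regularity of $\kappa$. For (3), compare sizes first by the height of their sort and then by the least $\xi$ with $O\in S^\xi_B$. Choose $O^\sharp$ over $T^\xi$ for this least $\xi$. ∎

**The test client.** We extend $\mathcal R$ without adding sorts. The new symbols are $\ulcorner a\urcorner:A$ for each $a\in W_A$, a symbol $*:A$ without rules for each type $A$, and $\mathsf{use}_{A,B}:A\to B$ for all types $A$ and $B$. The new rules are all well-typed instances of the following, where $b$ ranges over weights:

- **(G1)** $\ulcorner a\urcorner\to f\;t_1\cdots t_n$, if $a$ has base type and $(f,\vec a)\in\hat a^\sharp$. Here $t_i=\ulcorner a_i\urcorner$ for accessible $i$, and $t_i=*$ otherwise.
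- **(G2)** $\ulcorner a\urcorner\;x\to\ulcorner a\cdot b\urcorner$.
- **(G3)** $\ulcorner a\urcorner\;x\to\mathsf{use}\;x$.
- **(G4)** $\mathsf{use}\;x\to\mathsf{use}\,(x\;\ulcorner b\urcorner)$.
- **(G5)** $\mathsf{use}\,(f\;x_1\cdots x_n)\to\mathsf{use}\;x_i$, if $f\in\mathcal F$, $f\;\vec x$ has base type and $i\in\mathrm{Acc}(f)$.

**Lemma 20.** *The extended system terminates.*

*Proof.* The symbols of $\mathcal F$ are computable by assumption, and $*$ is computable by (C4). We prove two claims for every type $A$:

- (i) $\ulcorner a\urcorner$ is computable for all $a\in W_A$;
- (ii) $\mathsf{use}_{A,B}$ is computable for all $B$.

We use induction on the height of $A$, and then on its length. At an arrow type $D\to A'$, properties (C3) and (C4) give:

- (a) $\ulcorner a\urcorner$ is computable if (ii) holds at $D$ and all $\ulcorner a\cdot b\urcorner$ are computable;
- (b) $\mathsf{use}\;t$ is computable if $t$ and all $\mathsf{use}\,(t\;\ulcorner b\urcorner)$ are computable.

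These settle the arrow types. It remains to treat the sorts of a given height $\eta$, which we do together.

For (i), use induction on the size of $a$ along "simpler than". By (C4), it suffices to show that the right-hand sides of (G1) are computable. As $f$ and $*$ are computable, we need only consider $\ulcorner a_i\urcorner$, say of type $D_1\to\cdots\to D_m\to C$. By (P3), the $D_j$ have height less than $\eta$, so (ii) holds for them. Each base-type constant $\ulcorner a_i\cdot\vec b\urcorner$ is computable by Lemma 19(3) and the induction hypotheses. Applying (a) $m$ times shows that $\ulcorner a_i\urcorner$ is computable.

For (ii), we show that $\mathsf{use}\;t$ is computable for computable $t$, by induction along ${\to}\cup{\Rrightarrow}$. By (C4), it suffices to consider $\mathsf{use}\;t_i$, where $t\to^*f\;\vec t$ and $i\in\mathrm{Acc}(f)$. The term $t_i$ is computable. The constants $\ulcorner\vec b\urcorner$ that bring it to base type are computable by (P3) and (i) at smaller heights. So $f\;\vec t\Rrightarrow t_i\;\ulcorner\vec b\urcorner$, and $\mathsf{use}\,(t_i\;\ulcorner\vec b\urcorner)$ is computable by the induction hypotheses. Now apply (b) repeatedly.

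Thus all symbols, and hence all terms, are computable. They terminate by (C3). ∎

*Remark.* This argument needs universal computability only for countable extensions. An infinite reduction would involve only countably many weights. Close these under application and under taking components of observations in the sets $\hat a^\sharp$. The proof applies unchanged to the countable extension in which $a$ and $b$ range over this closure.

**The operator $\Phi$.** Define when a weight $a$ *matches* a data pattern $p$ under a valuation $\rho$:

- $a$ matches a variable $x$ if $\rho(x)\le a$;
- $a$ matches $c\;\vec p$ if $\hat a$ contains an observation $(c,\vec a)$ such that each $a_i$ matches $p_i$.

Matching is preserved when $a$ increases.

Let $I$ be an interpretation of $\mathcal F$, let $f$ have $n$ argument positions, and let $\vec a=a_1,\dots,a_k$ with $0\le k\le n$. Let $M_I(f,\vec a)$ be the set of all weights
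$$(1\oplus[r]_{I,\rho})\langle a_{j+1},\dots,a_k\rangle,$$
where $f\;\ell_1\cdots\ell_j\to r$ is a plain rule with $j\le k$, and $a_i$ matches $\ell_i$ under $\rho$ for all $i\le j$. We define $\Phi(I)(f)$ by two clauses:

- For every $k\le n$, the cost of $\Phi(I)(f)\langle\vec a\rangle$ is the supremum of the costs in $M_I(f,\vec a)$.
- For $k=n$, its size is the union of $\{(f,\vec a)\}$ and the sizes in $M_I(f,\vec a)$.

These data determine a weight, provided that each $M_I(f,\vec a)$ is bounded. We obtain this from the next lemma.

A *weighted term* is a ground term of the extended system that does not contain $\mathsf{use}$. Its weight $[t]_I$ is computed with $[\ulcorner a\urcorner]_I=a$ and $[*]_I=\bot$. Let $\mathcal I$ be a set of interpretations and $t$ a weighted term of base type. A *cover* of $t$ for $\mathcal I$ is a small set $H$ of weighted terms $f\;\vec u$, with $f\in\mathcal F$ and $t\to^*f\;\vec u$, that satisfies the following. For every $I\in\mathcal I$, each observation in the size of $[t]_I$ is below $(f,[\vec u]_I)$ for some $f\;\vec u\in H$.

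**Lemma 21.** *Let $\mathcal T$ be a set of weighted terms. Suppose that each base-type $t\in\mathcal T$ has a cover $H(t)$ for $\mathcal I$ whose members have all their arguments in $\mathcal T$. Let $f\in\mathcal F$ and $t_1,\dots,t_k\in\mathcal T$, with $f\;\vec t$ well-typed. Then there is a small set $N$ of weighted terms $w'$ with $f\;\vec t\to^+w'$ such that, for every $I\in\mathcal I$, each member of $M_I(f,[\vec t]_I)$ is below $1\oplus[w']_I$ for some $w'\in N$.*

*Proof.* For a linear data pattern $p$ and a term $t\in\mathcal T$ of its type, define a set $\Sigma(p,t)$ of substitutions. Put $\Sigma(x,t)=\{[x:=t]\}$. Let $\Sigma(c\;\vec p,t)$ consist of the unions $\tau_1\cup\dots\cup\tau_n$ with $c\;\vec u\in H(t)$ and $\tau_i\in\Sigma(p_i,u_i)$.

By induction on $p$, this set is small, and $t\to^*p\tau$ for each of its members $\tau$. Also by induction, if $[t]_I$ matches $p$ under $\rho$, then some member $\tau$ satisfies $\rho(x)\le[x\tau]_I$ for all variables $x$ of $p$. Here we use that all positions of $c$ are accessible and that matching is upward closed.

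Let $N$ consist of the terms $(r\tau)\;t_{j+1}\cdots t_k$, where $f\;\ell_1\cdots\ell_j\to r$ is a plain rule with $j\le k$ and $\tau$ is a union of members of the sets $\Sigma(\ell_i,t_i)$. These terms are reducts of $f\;\vec t$. The required inequality follows from monotonicity and from $a\langle\vec b\rangle\le a\cdot\vec b$.

If $\kappa=\omega_1$, then $N$ is small because there are countably many plain rules. Let $\kappa=\omega$. A plain rule for $f$ is then determined by one of finitely many rules, or the calculation scheme for $f$, together with the values of the logical variables in its left-hand side. At the position of each such variable, the finite covers offer only finitely many values. So only finitely many plain rules contribute to $N$. ∎

Apply the lemma with $\mathcal I$ the set of all interpretations and $\mathcal T$ the set of constants $\ulcorner a\urcorner$ and $*$. The right-hand sides of (G1) cover $\ulcorner a\urcorner$, and the empty set covers $*$. It follows that $M_I(f,\vec a)$ is bounded by a small join. The clauses for $\Phi(I)(f)$ are monotone in $\vec a$ and in $I$. Hence $\Phi$ is a well-defined monotone operator on interpretations.

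**A common bound.** From now on, let $\mathcal I=\{I\mid I\le\Phi(I)\}$. It contains the interpretation that is $\bot$ everywhere. Call a weighted term $t$

- *bounded* if $\{[t]_I\mid I\in\mathcal I\}$ has an upper bound;
- *tame* if the costs $\|[t]_I\|$, for $I\in\mathcal I$, are bounded below $\kappa$ and, in case $t$ has base type, $t$ has a cover $H(t)$ for $\mathcal I$.

**Lemma 22.** *Every weighted term is tame and bounded.*

*Proof.* By Lemma 20, the relation ${\sqsupset}=({\to}\cup{\rhd})^+$ is well-founded on all terms. We prove two statements by induction on $w$ along $\sqsupset$: if $w$ is weighted, then $w$ is tame; and if $w=\mathsf{use}\;t$ with $t$ weighted, then $t$ is bounded. There are five cases.

*Case $w=\mathsf{use}\;t$.* The term $t$ is tame, so its costs are bounded.

Suppose that $t$ has arrow type. For each $b$, rule (G4) gives $w\sqsupset\mathsf{use}\,(t\;\ulcorner b\urcorner)$, so $t\;\ulcorner b\urcorner$ is bounded. Since $[t]_I\langle b\rangle\le[t]_I\cdot b$, the term $t$ is bounded by Lemma 19(2).

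Suppose that $t$ has base type. For $f\;\vec u\in H(t)$ and $i\in\mathrm{Acc}(f)$, rule (G5) gives $w\sqsupset\mathsf{use}\;u_i$. So $u_i$ has a bound $b_i$. The resulting observations $(f,\vec b)$ form a small set, and this set bounds the size of every $[t]_I$.

*Case $w=*\;t_1\cdots t_k$.* The cost of $[w]_I$ is $k$ plus the natural sum of the costs of the $[t_i]_I$, and the $t_i$ are tame. At base type, the empty set is a cover.

*Case $w=\ulcorner a\urcorner$.* The cost is constant. At base type, (G1) provides a cover.

*Case $w=\ulcorner a\urcorner\;t_1\cdots t_k$ with $k\ge1$.* By (G3), $w\sqsupset\mathsf{use}\;t_1$, so $t_1$ has a bound $b$. By (G2), $w$ reduces to $w'=\ulcorner a\cdot b\urcorner\;t_2\cdots t_k$, which is tame. Since $[w]_I\le[w']_I$ for all $I\in\mathcal I$, the cost bound and the cover of $w'$ also serve for $w$.

*Case $w=f\;t_1\cdots t_k$ with $f\in\mathcal F$.* For $I\in\mathcal I$ we have
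$$[w]_I=\gamma_I\oplus I(f)\langle[\vec t]_I\rangle\ \le\ \gamma_I\oplus\Phi(I)(f)\langle[\vec t]_I\rangle .$$
Here $\gamma_I=0$ if $k=0$. Otherwise $\gamma_I=\|[f\;t_1\cdots t_{k-1}]_I\|\oplus\|[t_k]_I\|\oplus1$, which is bounded because both subterms are tame.

The set $\mathcal T$ of weighted terms strictly below $w$ satisfies the hypothesis of Lemma 21, by the induction hypothesis. Let $N$ be the resulting small set. Its members are tame. The cost of $\Phi(I)(f)\langle[\vec t]_I\rangle$ is at most $\sup_{w'\in N}(1\oplus\|[w']_I\|)$. As $\kappa$ is regular, this is bounded below $\kappa$ independently of $I$. If $w$ has base type, then $\{w\}\cup\bigcup_{w'\in N}H(w')$ is a cover of $w$.

This completes the induction. Applying the second statement to $\mathsf{use}\;t$ shows that every weighted term $t$ is bounded. ∎

*Proof of Theorem 12.* By Lemma 22, every symbol is bounded, so $J=\bigvee\mathcal I$ exists by Lemma 19(2). For $I\in\mathcal I$ we have $I\le\Phi(I)\le\Phi(J)$, and therefore $J\le\Phi(J)$. By monotonicity $\Phi(J)\in\mathcal I$, so $\Phi(J)\le J$. We call $J$ the *canonical interpretation*.

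*$J$ is a model.* Since $J\ge\Phi(J)$, the size of a base-type weight $J(c)\cdot\vec a$ contains an observation above $(c,\vec a)$. By induction, $[p]_{J,\rho}$ therefore matches $p$ under $\rho$, for every data pattern $p$. For a plain rule $f\;\vec\ell\to r$, this gives
$$[f\;\vec\ell]_{J,\rho}\ \ge\ \Phi(J)(f)\langle[\vec\ell]_{J,\rho}\rangle\ \ge\ 1\oplus[r]_{J,\rho}\ >\ [r]_{J,\rho}.$$

*$J$ is inductive when $\kappa=\omega_1$.* Fix $y$. By recursion along "simpler than", define ordinals
$$d(O)=\sup\{e(a_i\cdot y)+1\mid(f,\vec a)\in O,\ i\in\mathrm{Acc}(f)\},\qquad e(b)=d(\hat b)+\|b\|,$$
where $+$ is the ordinary ordinal sum. By induction, $d$ and $e$ are monotone. By a second induction they are countable, since $d(O)\le d(O^\sharp)$ and $O^\sharp$ is countable.

If $b>b'$, then $e(b)>e(b')$. If $b\ge J(f)\cdot\vec a$, then $\hat b$ contains an observation above $(f,\vec a)$, so $e(b)>e(a_i\cdot y)$ for $i\in\mathrm{Acc}(f)$. Thus $e$ decreases along $\gg_y$. This relation is therefore well-founded with countable ranks. ∎

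### A.3 The Proof of Theorem 14

Take the canonical sizes for $\mathcal F$ with $\kappa=\omega_1$. Their construction does not involve any rules. Let $J_0$ be the restriction to $\mathcal F_0$ of the canonical interpretation of $\mathcal R_0$.

Suppose that $J_0$ extends as stated. The rules of $\mathcal R_0$ mention only $\mathcal F_0$, so the extension is an inductive model of $\mathcal R_0\cup\mathcal R_1$. Theorem 11 applies.

Conversely, let $\mathcal R_0\cup\mathcal R_1$ be universally computable, with canonical interpretation $J$. The operators $\Phi$ for $\mathcal R_0$ and for $\mathcal R_0\cup\mathcal R_1$ agree on the symbols of $\mathcal F_0$. On these symbols they depend only on the restriction of $I$ to $\mathcal F_0$.

Suppose that $I\le\Phi(I)$ for one of the two operators. Changing $I$ to $\bot$ outside $\mathcal F_0$ gives an interpretation that satisfies this inequality for both. So the two sets $\mathcal I$ have the same restrictions to $\mathcal F_0$, and their joins agree there, up to the equivalence of the quasi-order. Hence $J$ provides the required extension of $J_0$. ∎

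### A.4 The Proof of Proposition 15

Take a single sort $\mathsf o$, symbols $\mathsf g,\mathsf h:\mathsf o\to\mathsf o$ and $\mathsf k:(\mathsf o\to\mathsf o)\to\mathsf o\to\mathsf o$, and the rules
$$\mathsf g\to\mathsf k\;\mathsf h,\qquad \mathsf g\;x\to\mathsf k\;\mathsf g\,(\mathsf h\;x),\qquad \mathsf g\;x\to\mathsf h\;x .$$
Add either $\mathsf{eq}\;F\;F\to\mathsf{eq}\;\mathsf g\;\mathsf h$, which violates only (P1), or $\mathsf{test}\;\mathsf h\to\mathsf{test}\;\mathsf g$, which violates only (P2). Both new rules have type $\mathsf o$, and both systems are AFP.

Consider any extension. The symbols $\mathsf h$ and $\mathsf k$ are computable by (C4). The only proper reduct of $\mathsf g$ is the normal form $\mathsf k\;\mathsf h$, and positions of type $\mathsf o\to\mathsf o$ are inaccessible. By (C1) and induction on reductions, $\mathsf k\;\mathsf g\;u$ is computable for all computable $u$. In the same way, so is $\mathsf g\;u$. The terms $\mathsf{eq}\;\mathsf g\;\mathsf h$ and $\mathsf{test}\;\mathsf g$ reduce only to normal forms without accessible arguments. So $\mathsf{eq}$ and $\mathsf{test}$ are computable by (C4), and both systems are universally computable.

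Suppose that one of them has a model $J$. Write $g=J(\mathsf g)$ and $h=J(\mathsf h)$. The first rule gives $\|g\|>\|h\|$. The second gives
$$\|g\|\oplus\|x\|\oplus1\oplus\|g\langle x\rangle\|\ >\ \|g\|\oplus\|h\cdot x\|\ \ge\ \|g\|\oplus\|x\|\oplus1\oplus\|h\langle x\rangle\|,$$
so $\|g\langle x\rangle\|>\|h\langle x\rangle\|$ for all $x$. The third shows that the size of $g\langle x\rangle$ is above that of $h\langle x\rangle$. Hence $g\ge h$.

It follows that $[\mathsf{eq}\;\mathsf g\;\mathsf h]\ge[\mathsf{eq}\;\mathsf h\;\mathsf h]>[\mathsf{eq}\;\mathsf g\;\mathsf h]$, or that $[\mathsf{test}\;\mathsf g]\ge[\mathsf{test}\;\mathsf h]>[\mathsf{test}\;\mathsf g]$. Both are impossible. ∎

### A.5 The Proof of Theorem 16

**Membership.** Theorems 11 and 12 hold for any predicate satisfying (C1) and (C2). By the remark after Lemma 20, a program therefore fails to be universally computable exactly if there exist

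- a countable extension by unconstrained rules over the same sorts, and
- a predicate on its terms satisfying (C1) and (C2),

such that some symbol of the program is not computable. Both objects can be coded by subsets of $\mathbb N$. Condition (C2) is $\Pi^1_1$, and the other conditions are arithmetical. So failure is $\Sigma^1_2$.

**Hardness.** Let $Z\subseteq\mathbb N$ be $\Sigma^1_2$-complete. By the normal form theorem [20, 4], there are trees $T^X_e\subseteq\mathbb N^{<\omega}$ containing the empty sequence such that
$$e\in Z\iff T_e^X\text{ is well-founded for some }X\in2^{\mathbb N}.$$
Membership of $\sigma$ in $T_e^X$ is primitive recursive in $e$, $\sigma$ and the first $|\sigma|$ bits of $X$.

Enumerate $\mathbb N^{<\omega}$ primitive recursively as $\sigma_0,\sigma_1,\dots$, with each sequence after its proper prefixes. Then $\sigma_0$ is empty and $|\sigma_N|\le N$. Read a number $v\ge2$ as the string of its $N$ binary digits after the leading $1$, regarded as a prefix of $X$. If $\sigma_N\in T_e^X$, let $\sigma_M$ be the parent of $\sigma_N$; otherwise let $M=0$. Put $p_e(v)=N-1-M$. With all sorts equivalent, consider the program
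$$
\begin{aligned}
\mathsf f\;w\;l&\to\mathsf g\;v\,(\mathsf{nth}\;l\;i)\;l&&[w\ge1\wedge\lfloor v/2\rfloor=w\wedge i=p_e(v)]\\
\mathsf g\;w\,(\mathsf s\;y)\;l&\to\mathsf f\;w\,(\mathsf{cons}\;y\;l)&&[w\ge1]\\
\mathsf{nth}\,(\mathsf{cons}\;x\;l)\;i&\to x&&[i=0]\\
\mathsf{nth}\,(\mathsf{cons}\;x\;l)\;i&\to\mathsf{nth}\;l\;j&&[i=j+1],
\end{aligned}
$$
with a constructor $\mathsf{nil}$ for the empty list. Round $N$ guesses the $N$-th bit, fetches the term stored in round $M$, and stores a term $y_N$. We show that this program is universally computable if and only if $e\notin Z$.

Suppose that $T=T_e^X$ is well-founded. Add constants $\mathsf d$ and $\mathsf c_\sigma$ for $\sigma\in T$, with the rules $\mathsf c_{\sigma_0}\to\mathsf s\;\mathsf d$ and $\mathsf c_\sigma\to\mathsf s\;\mathsf c_{\sigma k}$ for $\sigma k\in T$. These constants are computable by (C1) and induction on $T$. But $\mathsf f\;1\,(\mathsf{cons}\;\mathsf c_{\sigma_0}\;\mathsf{nil})$ has an infinite reduction. It guesses the bits of $X$, and in round $N$ it stores $\mathsf c_{\sigma_N}$ if $\sigma_N\in T$ and $\mathsf d$ otherwise. So the program is not universally computable.

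Conversely, suppose that some symbol is uncomputable in some extension. Constructors and theory symbols are computable by (C4). So is $\mathsf{nth}$, by (C4) and induction on its first argument along ${\to}\cup{\rhd}$. Thus $\mathsf f$ or $\mathsf g$ is uncomputable on some computable arguments. By (C4), after some reductions in the arguments, a root step leads to another uncomputable call with computable arguments.

Repeating this gives an infinite sequence of rounds $N>N_0$, for some $N_0$. The guessed bits determine some $X$, and the stored terms $y_N$ are computable. Let $\sigma_N\in T_e^X$ have parent $\sigma_M$ with $M>N_0$. The list in round $N$ begins with reducts of $y_{N-1},\dots,y_{N_0+1}$. Since the extension cannot define $\mathsf{cons}$ or $\mathsf{nth}$, the term $\mathsf s\;y_N$ must be a reduct of $y_M$. Hence $y_M\;({\to}\cup{\rhd})^+\;y_N$.

An infinite branch of $T_e^X$ would now give an infinite descending sequence starting from a terminating term. So $T_e^X$ is well-founded, and $e\in Z$. ∎
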